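\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\nS}{\nabla^\Sigma}

\begin{document}

\title[Logarithmic-Sobolev inequality via Gaussian convolution]{The sharp logarithmic-Sobolev inequality on Euclidean submanifolds: a proof by Gaussian convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Balogh and Krist\'aly on the sharp $L^2$-logarithmic-Sobolev inequality for a complete submanifold $\Sigma$ of $\R^{n+m}$, including its equality case. Following Stam and Blachman, we convolve the measure $f^2d{\rm vol}_\Sigma$ with the Gaussian kernel of the ambient space. One integration by parts shows that the entropy of the convolution, after an explicit correction, has an integral of a square as its time derivative. The sign of this derivative gives the inequality. Its vanishing forces $f$ to be a Gaussian and $\Sigma$ to be an affine plane. No optimal transport and no elliptic existence or regularity theory is needed.
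\end{abstract}

\maketitle

\section{Introduction}

Since the work of Allard \cite{Allard} and of Michael and Simon \cite{MS}, it has been known that Sobolev inequalities hold on arbitrary Euclidean submanifolds once a mean curvature term is added to the energy. For the logarithmic-Sobolev inequality, whose sharp forms in $\R^n$ go back to Stam \cite{Stam}, Gross \cite{Gross} and Weissler \cite{Weissler}, a result of this type was proved by Ecker \cite{Ecker}. Brendle \cite{Brendle} obtained the optimal constant on closed submanifolds of any codimension, and Wang, Xia and Zhang \cite{WXZ} extended his method to non-compact self-shrinkers. Balogh and Krist\'aly \cite{BK} treated all complete submanifolds and determined the cases of equality. The purpose of this paper is to give a simpler proof of their theorem.

Throughout, $\Sigma$ is a smooth, connected, complete $n$-dimensional submanifold of $\R^{n+m}$ without boundary, with $n,m\geq1$; for disconnected $\Sigma$, see Remark \ref{rem-disconnected}. It may be immersed, and it need not be proper. We denote by $H$ its mean curvature vector (the trace of the second fundamental form) and by $\nS$ its gradient. Integrals over $\Sigma$ are taken with respect to $d{\rm vol}_\Sigma$, and
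$$W^{1,2}_H(\Sigma)=\{f\in W^{1,2}(\Sigma): |H|f\in L^2(\Sigma)\}.$$

\begin{theorem}[{\cite[Theorem 1.1]{BK}}]\label{thm-main}
If $f\in W_H^{1,2}(\Sigma)$ and $\int_\Sigma f^2=1$, then
\begin{equation}\label{LSI}
\int_\Sigma f^2\log f^2\leq \frac n2\log\left(\frac{2}{\pi en}\int_\Sigma\Big(|\nS f|^2+\frac14|H|^2f^2\Big)\right).
\end{equation}
The constant is sharp. Equality holds if and only if $\Sigma$ is an affine $n$-plane and
\begin{equation}\label{gaussian}
f(x)=\pm\left(\frac\alpha\pi\right)^{\frac n4}e^{-\frac\alpha2|x-x_0|^2}
\end{equation}
for some $\alpha>0$ and $x_0\in\Sigma$.
\end{theorem}

We shall see that the left hand side of \eqref{LSI} is always well defined in $[-\infty,\infty)$. In \cite{BK} the extremal submanifold is described as isometric to $\R^n$. As in the proof given there, this is meant extrinsically: on a cylinder over a parabola, for instance, \eqref{LSI} is strict. Our argument also gives the parametric form of the inequality, which for $\alpha=\frac14$ and compact $\Sigma$ is Brendle's theorem.

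\begin{corollary}[{\cite[Corollary 1.1]{BK}}]\label{cor-param}
For $f$ as above and every $\alpha>0$,
\begin{equation}\label{LSI-param}
\int_\Sigma f^2\log f^2\leq -n+\frac n2\log\frac\alpha\pi+\frac1\alpha\int_\Sigma\Big(|\nS f|^2+\frac14|H|^2f^2\Big).
\end{equation}
Equality holds if and only if $\Sigma$ is an affine $n$-plane and $f$ has the form \eqref{gaussian} with this $\alpha$.
\end{corollary}

We know of three earlier routes to these inequalities. Brendle \cite{Brendle} (see also \cite[Section 4]{Brendle-survey}) uses the Alexandrov--Bakelman--Pucci method: he solves an elliptic equation on the compact manifold $\Sigma$ and estimates the Jacobian of a map from the normal bundle onto $\R^{n+m}$. Balogh and Krist\'aly \cite{BK} construct such a map by optimal transport between non-compactly supported measures of different dimensions. This requires Alexandrov second derivatives and an integral Monge--Amp\`ere equation. For the equality case they also prove that extremizers are positive and smooth, by a strong maximum principle and elliptic regularity. More recently, Chen and Ma \cite{CM}, working in Cartan--Hadamard ambient spaces, deduced the inequality by applying a sharp $L^2$-Michael--Simon inequality to the products $\Sigma^k$ and letting $k\to\infty$; they treat equality by a separate variational argument. That Michael--Simon inequality rests in turn on the existence and second variation of minimizers for a Yamabe-type problem, see Case and Mengesha \cite{CaseM}.

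Our proof uses a single auxiliary function, and it is explicit: the convolution $u_t$ of $f^2d{\rm vol}_\Sigma$ with the Gaussian of variance $t$ in $\R^{n+m}$. Curvature enters only through the identity $\Delta^\Sigma x=H$, and the remaining tools are Jensen's inequality and Fatou's lemma. The argument yields \eqref{LSI} with a remainder that involves only $f$ and its weak gradient, so the equality case can be read off without any regularity theory.

The scheme is a classical one in information theory. Differentiating the entropy along the heat flow (de Bruijn's identity) and bounding the Fisher information of a convolution is the method of Stam \cite{Stam}. The proof of that bound by writing $\nabla\log u_t$ as a conditional average is due to Blachman \cite{Blachman}. The Euclidean extremizers were determined by Carlen \cite{Carlen}, and Ledoux \cite{Ledoux} recovered them from the remainder in a semigroup proof. What we add is the observation that Blachman's argument works for a measure carried by a curved submanifold. The integration by parts is done only in the tangential directions, where it produces $H$. The normal directions contribute exactly $m/t$, as they do for a flat support (see e.g.\ \cite[Appendix B.5]{Gu}), and this matches the divergence of the entropy as $t\to0$.

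The second main theorem of \cite{BK}, proved there by another transport argument, follows from Theorem \ref{thm-main} and H\"older's inequality. It is the case $H=0$ of the next statement.

\begin{theorem}\label{thm-p}
Let $p\geq2$, and let $f\in W^{1,p}(\Sigma)$ satisfy $|H|f\in L^p(\Sigma)$ and $\int_\Sigma|f|^p=1$. Then
$$\int_\Sigma|f|^p\log|f|^p\leq\frac np\log\left(\Big(\frac{p^2}{2\pi en}\Big)^{\frac p2}\int_\Sigma\Big(|\nS f|^2+\frac1{p^2}|H|^2f^2\Big)^{\frac p2}\right).$$
\end{theorem}

Section \ref{sec-2} establishes the inequality with remainder. Theorem \ref{thm-main} and Corollary \ref{cor-param} are deduced from it in Section \ref{sec-3}, and Theorem \ref{thm-p} is proved in Section \ref{sec-4}.

\section{Gaussian convolution of measures on submanifolds}\label{sec-2}

Let $N=n+m$, and let $\nabla$ and $\Delta$ be the gradient and the Laplacian of $\R^N$. In Euclidean expressions, a point $x\in\Sigma$ stands for its position vector. We write $z=z^T+z^\perp$ for the decomposition of $z\in\R^N$ into its tangential and normal parts at $x$. For $f\in W_H^{1,2}(\Sigma)$ put
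$$\D f=2\nS f+fH,\qquad \I(f)=\int_\Sigma|\D f|^2=\int_\Sigma\big(4|\nS f|^2+|H|^2f^2\big),\qquad \E(f)=\int_\Sigma f^2\log f^2.$$
We say that $\E(f)$ \emph{exists} if the positive or the negative part of its integrand is integrable.

Assume that $\int_\Sigma f^2=1$. For $t>0$ and $y\in\R^N$, let
$$u_t(y)=\int_\Sigma f^2(x)\,G_t(x-y),\qquad\text{where}\quad G_t(z)=(2\pi t)^{-\frac N2}e^{-\frac{|z|^2}{2t}}.$$
Then $u_t$ is a smooth, positive probability density on $\R^N$, and $\partial_tu_t=\frac12\Delta u_t$. Fix a parameter $\tau>0$, and define
\begin{align}
V_t(x,y)&=\frac{\tau\,\D f(x)+f(x)(x-y)^T}{t+\tau}+\frac{f(x)(x-y)^\perp}{t},\label{def-V}\\
R_t(f)&=\int_{\R^N}\int_\Sigma\big|V_t(x,y)-f(x)\nabla\log u_t(y)\big|^2\,G_t(x-y)\,dy\ \in[0,\infty].\label{def-R}
\end{align}
All our results follow from the next estimate.

\begin{proposition}\label{prop-remainder}
Let $\tau>0$ and $f\in W_H^{1,2}(\Sigma)$ with $\int_\Sigma f^2=1$. Then $\E(f)$ exists and
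\begin{equation}\label{remainder}
\E(f)\leq\frac{\tau\I(f)-n}{2}-\frac n2\log(2\pi e\tau)-\frac12\int_0^\infty R_t(f)\,dt.
\end{equation}
\end{proposition}

In the two lemmas below we assume in addition that $f\in C_0^\infty(\Sigma)$. In that case, locally uniformly in $t>0$, the function $u_t$ and its derivatives have Gaussian decay in $y$, while $|\log u_t|+|\nabla\log u_t|^2\leq C(1+|y|^2)$. These bounds justify the uses of Fubini's theorem, differentiation under the integral and integration by parts in $y$ that follow. We study the entropy
$$S(t)=\int_{\R^N}u_t\log u_t\,dy.$$

\begin{lemma}\label{lem-derivative}
For every $t>0$,
\begin{equation}\label{identity}
R_t(f)=2S'(t)+\frac mt+\frac{\tau^2\I(f)+nt}{(t+\tau)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta^\Sigma x=H$, integration by parts gives $\int_\Sigma(\nS g+gH)=0$ for all $g\in C_0^\infty(\Sigma)$. For $g=f^2G_t(\cdot-y)$ this reads
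$$0=\int_\Sigma\Big(\D f-f\,\frac{(x-y)^T}{t}\Big)f\,G_t(x-y).$$
We multiply this by $\frac\tau{t+\tau}$ and add it to $\nabla u_t(y)=\int_\Sigma\frac{x-y}{t}f^2\,G_t(x-y)$, obtaining
$$\nabla u_t(y)=\int_\Sigma V_t(x,y)f(x)\,G_t(x-y).$$
Expanding the square in \eqref{def-R} therefore gives
\begin{equation}\label{expand}
R_t(f)=\int_\Sigma\int_{\R^N}|V_t(x,y)|^2\,G_t(x-y)\,dy-\int_{\R^N}\frac{|\nabla u_t|^2}{u_t}\,dy.
\end{equation}
For fixed $x$, the means of $x-y$, $|(x-y)^T|^2$ and $|(x-y)^\perp|^2$ with respect to $G_t(x-y)\,dy$ are $0$, $nt$ and $mt$. Hence the first term on the right of \eqref{expand} equals $\frac{\tau^2\I(f)+nt}{(t+\tau)^2}+\frac mt$. For the second term, we have
\[
2S'(t)=\int_{\R^N}(1+\log u_t)\,\Delta u_t\,dy=-\int_{\R^N}\frac{|\nabla u_t|^2}{u_t}\,dy.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-ends}
The entropy satisfies
\begin{itemize}
\item[(i)] $S(t)+\frac N2\log(2\pi et)\leq0$ for every $t>0$;
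\item[(ii)] $\liminf_{t\to0}\big(S(t)+\frac m2\log(2\pi et)\big)\geq\E(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $u_t$ is an average of translates of $G_t$, and $s\mapsto s\log s$ is convex. By Jensen's inequality, $S(t)\leq\int_{\R^N}G_t\log G_t=-\frac N2\log(2\pi et)$.

(ii) Put $w_t(x,z)=(2\pi t)^{\frac m2}u_t(x+\sqrt t z)$. The definition of $u_t$ and the substitution $y=x+\sqrt tz$ give
\begin{equation}\label{S-w}
S(t)+\frac m2\log(2\pi t)=\int_\Sigma\int_{\R^N}f^2(x)\,G_1(z)\log w_t(x,z)\,dz.
\end{equation}
Choose $r\in(0,1]$ such that, for every $x\in\operatorname{supp}f$, the exponential map $\exp_x$ of $\Sigma$ is injective on $\{v\in T_x\Sigma:|v|<r\}$ and has Jacobian $j_x\geq\frac12$ there. Restricting the integral defining $u_t$ to the image of this ball, we get
\begin{equation}\label{w-lower}
w_t(x,z)\geq(2\pi)^{-\frac n2}\int_{\{v\in T_x\Sigma:\ \sqrt t|v|<r\}}f^2\big(\exp_x(\sqrt tv)\big)\,e^{-\frac12|v_t-z|^2}\,j_x(\sqrt tv)\,dv,
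\end{equation}
where $v_t=(\exp_x(\sqrt tv)-x)/\sqrt t$. Note that $|v_t|\leq|v|$, that $v_t\to v$ as $t\to0$, and that $j_x(0)=1$. By Fatou's lemma,
$$\liminf_{t\to0}w_t(x,z)\geq f^2(x)\,(2\pi)^{-\frac n2}\int_{T_x\Sigma}e^{-\frac12|v-z|^2}dv=f^2(x)\,e^{-\frac12|z^\perp|^2}.$$

To use this in \eqref{S-w} we need a lower bound independent of $t$. Fix $\varepsilon>0$ with $\varepsilon\|f\|_\infty\leq r$ and $\varepsilon\|\nS f\|_\infty\leq\frac12$. If $t\leq1$ and $|v|<\varepsilon|f(x)|$, then $|f(\exp_x(\sqrt tv))|\geq\frac12|f(x)|$ and $\frac12|v_t-z|^2\leq1+|z|^2$. Keeping only these $v$ in \eqref{w-lower}, we find
$$w_t(x,z)\geq c\,|f(x)|^{n+2}e^{-|z|^2},\qquad 0<t\leq1,$$
with $c=c(n,\varepsilon)>0$. The logarithm of this bound is integrable against $f^2(x)G_1(z)$, because $f^2\log|f|$ is bounded and compactly supported. Thus Fatou's lemma applies to \eqref{S-w}, whose lower limit as $t\to0$ is at least
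\[
\int_\Sigma\int_{\R^N}f^2(x)\,G_1(z)\Big(\log f^2(x)-\frac12|z^\perp|^2\Big)dz=\E(f)-\frac m2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-remainder}]
Let first $f\in C_0^\infty(\Sigma)$, and set
$$F(t)=S(t)+\frac m2\log(2\pi et)+\frac n2\log\big(2\pi e(t+\tau)\big)-\frac{\tau}{t+\tau}\cdot\frac{\tau\I(f)-n}{2}.$$
Lemma \ref{lem-derivative} says that $F'(t)=\frac12R_t(f)$, and Lemma \ref{lem-ends} gives
$$\limsup_{t\to\infty}F(t)\leq0,\qquad \liminf_{t\to0}F(t)\geq\E(f)+\frac n2\log(2\pi e\tau)-\frac{\tau\I(f)-n}{2}.$$
Integrating $F'$ over $(0,\infty)$ proves \eqref{remainder}.

The general case follows by approximation. Suppose that normalized functions $f_k$ satisfy \eqref{remainder}, that $\E(f)$ exists, and that
\begin{equation}\label{approx}
f_k\to f\ \text{ and }\ \D f_k\to\D f\ \text{ in }L^2(\Sigma),\qquad \liminf_{k\to\infty}\E(f_k)\geq\E(f).
\end{equation}
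Then $f$ satisfies \eqref{remainder} too. Indeed, $\I(f_k)\to\I(f)$. Since $f_k^2\to f^2$ in $L^1(\Sigma)$ and $G_t$, $\nabla G_t$ are bounded, the corresponding functions $u_t$ and $\nabla u_t$ converge pointwise. Along a subsequence, the integrands in \eqref{def-R} therefore converge for a.e.\ $(t,x,y)$, and Fatou's lemma gives $\int_0^\infty R_t(f)\,dt\leq\liminf_k\int_0^\infty R_t(f_k)\,dt$. Dividing $f_k$ by $\|f_k\|_2\to1$ preserves \eqref{approx}, so we may disregard the normalization of $f_k$.

If $f$ has compact support, mollification in charts gives $f_k\in C_0^\infty(\Sigma)$, supported in a fixed compact set, which converge to $f$ in $W^{1,2}(\Sigma)$ and a.e. Since $s\log s\geq-1/e$, Fatou's lemma gives \eqref{approx}.

Next, let $f$ be arbitrary, subject to the existence of $\E(f)$. Fix $o\in\Sigma$ and take $f_k=\chi_kf$, where $\chi_k=\min\{1,(k-d_\Sigma(o,\cdot))_+\}$. These functions have compact support because $\Sigma$ is complete. We have $f_k\to f$ and $\D f_k=\chi_k\D f+2f\nS\chi_k\to\D f$ in $L^2(\Sigma)$, and
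$$\E(f_k)=\int_\Sigma\chi_k^2\,f^2\log f^2+\int_\Sigma f^2\,\chi_k^2\log\chi_k^2\longrightarrow\E(f).$$
Here we used monotone convergence for the positive and negative parts of the first integrand, and dominated convergence for the second. So \eqref{remainder} holds whenever $\E(f)$ exists.

Finally, $\E(f)$ always exists. The function $g=(|f|-1)_+\in W_H^{1,2}(\Sigma)$ vanishes outside a set of finite volume, so $g^2\log g^2$ has integrable negative part. If $g\not\equiv0$, then \eqref{remainder} for $g/\|g\|_2$ shows that $g^2\log g^2$ is integrable. Since $|f|\leq2g$ on $\{|f|\geq2\}$, the positive part of $f^2\log f^2$ is integrable.
\end{proof}

\section{Proof of Theorem \ref{thm-main} and Corollary \ref{cor-param}: the case \texorpdfstring{$p=2$}{p=2}}\label{sec-3}

\subsection{Proof of the inequalities}
Since $R_t(f)\geq0$, the choice $\tau=\frac1{2\alpha}$ in \eqref{remainder} gives \eqref{LSI-param}. Next, $\I(f)>0$: otherwise $f$ would be constant, $\E(f)$ would be finite, and \eqref{remainder} would fail for large $\tau$. We may thus take $\tau=n/\I(f)$ in \eqref{remainder}, which yields
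$$\E(f)\leq\frac n2\log\frac{\I(f)}{2\pi en}.$$
This is \eqref{LSI}.

\subsection{Characterization of equality}
If $\Sigma$ is an affine $n$-plane and $f$ is given by \eqref{gaussian}, then $\E(f)=\frac n2\log\frac{\alpha}{\pi e}$ and $\I(f)=2n\alpha$. Hence equality holds in \eqref{LSI} and in \eqref{LSI-param}. In particular, the constants are sharp.

Conversely, suppose that $f$ gives equality in \eqref{LSI} or in \eqref{LSI-param}, and let $\tau$ be the corresponding value chosen above. By \eqref{remainder}, $R_t(f)=0$ for a.e.\ $t>0$; fix one such $t$. The integrand in \eqref{def-R} is continuous in $y$, so for a.e.\ $x\in\Sigma$ we have
\begin{equation}\label{equality}
\frac{\tau\,\D f(x)+f(x)(x-y)^T}{t+\tau}+\frac{f(x)(x-y)^\perp}{t}=f(x)\nabla\log u_t(y)\qquad\text{for all }y\in\R^N.
\end{equation}

Put $a=(t+\tau)\nabla\log u_t(0)$. The tangential part of \eqref{equality} at $y=0$ is
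$$2\tau\nS f+f\,(x-a)^T=0.$$
In other words, the function $e^{|x-a|^2/(4\tau)}f\in W^{1,2}_{\rm loc}(\Sigma)$ has zero weak gradient. As $\Sigma$ is connected, there is a constant $C\neq0$ such that
\begin{equation}\label{f-form}
f(x)=Ce^{-\frac{|x-a|^2}{4\tau}}\qquad\text{for a.e. }x\in\Sigma.
\end{equation}

We can now divide \eqref{equality} by $f(x)$ and subtract the result from its value at $y=0$. For a.e.\ $x\in\Sigma$, this gives
$$\frac{y^T}{t+\tau}+\frac{y^\perp}{t}=\nabla\log u_t(0)-\nabla\log u_t(y)\qquad\text{for all }y\in\R^N.$$
The left hand side is a linear map of $y$ whose eigenspace for the eigenvalue $\frac1{t+\tau}$ is $T_x\Sigma$. The right hand side does not depend on $x$. Hence $T_x\Sigma$ is the same subspace for almost every $x$, and by continuity for every $x$. It follows that $\Sigma$ lies in an affine $n$-plane $\Pi$. Since $\Sigma$ is complete, the local isometry $\Sigma\to\Pi$ is a covering map, hence a bijection.

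Let $x_0$ be the orthogonal projection of $a$ onto $\Pi$. Then \eqref{f-form} and $\int_\Sigma f^2=1$ give \eqref{gaussian} with $\alpha=\frac1{2\tau}$. This completes the proof of Theorem \ref{thm-main} and Corollary \ref{cor-param}. \hfill$\square$

\begin{remark}\label{rem-disconnected}
Suppose that $\Sigma$ is disconnected, with complete components. Proposition \ref{prop-remainder} still holds: take for $\chi_k$ the sum of the cut-off functions of the first $k$ components. In particular, $\E(f)$ exists. Let $\Sigma_j$ be the components with $\mu_j=\int_{\Sigma_j}f^2>0$, and let $f_j=\mu_j^{-1/2}f|_{\Sigma_j}$. Theorem \ref{thm-main} and the concavity of the logarithm give
$$\E(f)=\sum_j\mu_j\big(\E(f_j)+\log\mu_j\big)\leq\frac n2\log\frac{\I(f)}{2\pi en}+\sum_j\mu_j\log\mu_j.$$
Thus \eqref{LSI} remains valid. Equality holds exactly when $f$ vanishes outside one component, that component is an affine $n$-plane, and $f$ has the form \eqref{gaussian} on it.
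\end{remark}

\section{Proof of Theorem \ref{thm-p}: the case \texorpdfstring{$p\geq2$}{p>=2}}\label{sec-4}

For $p=2$ the statement is \eqref{LSI}, so let $p>2$ and put $g=|f|^{p/2}$. Then $\int_\Sigma g^2=1$, and the chain rule and H\"older's inequality give
$$\I(g)=p^2\int_\Sigma|f|^{p-2}\Big(|\nS f|^2+\frac1{p^2}|H|^2f^2\Big)\leq p^2\left(\int_\Sigma\Big(|\nS f|^2+\frac1{p^2}|H|^2f^2\Big)^{\frac p2}\right)^{\frac2p}<\infty.$$
Hence $g\in W_H^{1,2}(\Sigma)$, and Theorem \ref{thm-main} yields
$$\int_\Sigma|f|^p\log|f|^p=\E(g)\leq\frac n2\log\frac{\I(g)}{2\pi en}.$$
Combining the two estimates proves the theorem. \hfill$\square$

\end{document}
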